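\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The regularity of entropy on strata of\\ translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how smoothly the entropy of a translation surface depends on the surface. On every stratum it has a locally Lipschitz derivative, but it is not $C^2$ on any open set. Nevertheless, at almost every surface it agrees to infinite order with a real analytic function. We also construct a pressure metric on every projectivized stratum.
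\end{abstract}

\section{Introduction}

On a closed surface of negative curvature, the entropy of the geodesic flow varies smoothly with the metric, and analytically along analytic families. This was proved by Katok, Knieper, Pollicott and Weiss \cite{kkpw}. Regularity of this kind underlies the construction of pressure metrics, beginning with the dynamical descriptions of the Weil--Petersson metric due to Thurston, Wolpert \cite{wolpert} and McMullen \cite{mcmullen}.

We address the same problem for translation surfaces $X$ of genus $g\ge2$. The (volume) entropy of $X$ is the growth rate
\[
h(X)=\lim_{R\to\infty}\frac1R\log\operatorname{Area}\mathcal B(\widetilde x,R)
\]
of balls in the universal cover. The surfaces with prescribed cone angles form a stratum $\mathcal H$, which is an analytic orbifold in period coordinates. Thus $h$ is a function on $\mathcal H$, and one can ask how regular it is.

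Dankwart \cite{dankwart} studied this function on moduli space, where it is continuous, and showed when it tends to infinity. Colognese and Pollicott \cite{cp1,cp2} expressed $h(X)$ in terms of an infinite matrix indexed by the saddle connections of $X$, and they minimized $h$ on the $SL(2,\mathbb R)$-orbits of certain square-tiled surfaces \cite{cp3}. Cantrell \cite{cantrell} has recently used the perturbation theory of such matrices to prove a local limit theorem on a fixed surface. Along an $SL(2,\mathbb R)$-orbit the saddle connections keep their identity. In a stratum, however, arbitrarily small deformations create and destroy them, so that the index set of the matrix changes. To our knowledge, even the existence of a derivative of $h$ at every point of a stratum has remained open.

Our first result provides this derivative.

\begin{thmA}[First derivative]
On every stratum the entropy is $C^{1,1}$, i.e., it is differentiable and its derivative is locally Lipschitz.
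\end{thmA}

The derivative is given by (\ref{eq:derivative}) below, which resembles the formula of Katok, Knieper and Weiss \cite{kkw} for Riemannian metrics. The next result shows that the analogy with negative curvature ends here, and that Theorem A is optimal.

\begin{thmB}[Failure of the second derivative]
In every stratum there is a dense set of surfaces at which $h$ has no Taylor expansion to second order. In particular, $h$ is not $C^2$ on any non-empty open set.
\end{thmB}

At a typical surface the behaviour is very different. Let $X_\eta$ denote the surface whose periods differ from those of $X$ by a small vector $\eta$.

\begin{thmC}[Expansion at typical surfaces]
Let $\mathcal H$ be a stratum of complex dimension $d$. For Lebesgue almost every $X\in\mathcal H$ there are a real analytic function $\widehat h$, defined near $0$, and a constant $C>0$ such that
\[
|h(X_\eta)-\widehat h(\eta)|\le C\exp\bigl(-\|\eta\|^{-1/(4d+5)}\bigr)\quad\text{for small }\eta\neq0 .
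\]
\end{thmC}

Thus $h$ has a convergent Taylor series at almost every point, but by Theorem B the sum of this series never equals $h$ on a neighbourhood. Since the area is analytic and $h$ is homogeneous under scaling, the corresponding statements also hold on the locus of unit area surfaces.

The proofs start from the method of \cite{cp1,cp2}, in which the infinite matrix is reduced to a finite one following Hofbauer and Keller \cite{hk}. We use this reduction to show that the geodesics avoiding one chosen turn grow at a rate less than $h$. Cutting geodesics at that turn gives a first return series of the classical kind \cite{vj}. The new point is that the cuts survive deformation, so that a single scalar equation determines the entropy on a whole open subset of $\mathcal H$.

In \S2 we fix notation. In \S3 we derive the scalar equation and prove Theorem A. In \S4 we construct $\widehat h$, and in \S5 we use it to prove Theorems B and C. In \S6 we show that, in spite of Theorem B, each projectivized stratum carries a pressure metric (Theorem D).

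\section{Translation surfaces and their deformations}

We refer to \cite{zorich} for background. A translation surface is a closed Riemann surface $X$, here of genus $g\ge2$, with a non-zero holomorphic one-form $\omega$. The metric $|\omega|$ is flat outside the set $\Sigma$ of zeros of $\omega$. Each zero is a cone point of angle at least $4\pi$; we do not allow marked points. The universal cover is a CAT(0) space.

Let $\mathcal S$ be the set of oriented saddle connections. Each $s\in\mathcal S$ has an initial point $i(s)$, a terminal point $t(s)$, a length $\ell(s)$, a class $[s]\in H_1(X,\Sigma;\mathbb Z)$ and a period $\omega(s)=\int_s\omega$. If $t(s)=i(s')$, then $s$ and $s'$ divide the cone angle at this point into two angles.

\begin{definition}
The pair $(s,s')$ is a \emph{corner} if both angles are at least $\pi$. A corner is \emph{straight} if one of its angles equals $\pi$, in which case $\omega(s')/\omega(s)>0$. A straight corner is \emph{rigid} if $[s]$ and $[s']$ are proportional. A \emph{path} is a word $p=s_1\cdots s_n$, $n\geq 1$, in which consecutive letters form corners. Its length is $\ell(p)=\sum_j\ell(s_j)$.
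\end{definition}

Paths are precisely the geodesics between cone points. Every non-trivial homotopy class of curves with fixed endpoints in $\Sigma$ contains exactly one. The entropy $h=h(X)>0$ is the abscissa of convergence of $\sum_pe^{-z\ell(p)}$, whether the sum is taken over all paths or over the loops at one cone point. We need two further facts from \cite{cp1}; see also \cite[\S3.2]{cp2}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $\sum_{s\in\mathcal S}e^{-z\ell(s)}<\infty$ for all $z>0$.
\item For any $s,s'\in\mathcal S$, some path has first letter $s$ and last letter $s'$.
\end{enumerate}
\end{lemma}

Fix a triangulation of $X$ by saddle connections, which we call \emph{edges}. Consecutive edges at a cone point make an angle less than $\pi$, whereas the directions in which a path may be continued form an arc of length at least $2\pi$. Hence every saddle connection can be followed by an edge, and preceded by an edge, so as to form a corner which is not straight.

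Represent $\eta\in H^1(X,\Sigma;\mathbb C)$ by the closed one-form that is constant on each triangle and has the given integrals along the edges. On each triangle this form is a real linear map $\mathbb C\to\mathbb C$. Let $\|\eta\|$ be the largest of the operator norms of these maps. If $\|\eta\|<1/2$, then $\omega+\eta$ defines a translation structure $X_\eta$ on the same surface, with the same cone angles. Near $0$, the map $\eta\mapsto X_\eta$ is a period chart for $\mathcal H$. We write $h(\eta)=h(X_\eta)$. On passing from $X$ to $X_\eta$, the length of any curve is multiplied by a factor between $1-\|\eta\|$ and $1+\|\eta\|$. In particular, $h(\eta)\to h$ as $\eta\to0$.

For a path $p$ in $X$, let $p^\eta$ be the homotopic geodesic in $X_\eta$, and let $L_p(\eta)$ be its length. The following example shows the source of the difficulty.

\begin{example}
Let $p=ss'$ be a straight corner with $\omega(s)=\omega(s')=1$, whose angle $\pi$ lies above it. Suppose that the periods are deformed to $1+it$ and $1-it$. For small $t>0$ the angle exceeds $\pi$, and the length is $2\sqrt{1+t^2}$. For small $t<0$ the geodesic leaves the middle cone point and becomes one saddle connection, of length $2$. The length is $C^{1,1}$ in $t$, but not $C^2$.
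\end{example}

\section{Proof of Theorem A}

\subsection{Lengths of geodesics}

We begin by describing how one geodesic responds to a deformation.

\begin{lemma}\label{lem:blocks}
Let $\|\eta_0\|<1/2$ and $p^{\eta_0}=s_1\cdots s_n$. For each $\eta$ close to $\eta_0$, this word can be cut into consecutive blocks so that
\begin{enumerate}
\item the saddle connections of $p^\eta$ are homotopic to the blocks; and
\item the letters in each block have the same direction in $X_{\eta_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the universal cover. By the Arzel\`a--Ascoli theorem and uniqueness of geodesics, $p^\eta$ converges uniformly to $p^{\eta_0}$ as $\eta\to\eta_0$. Cone points are discrete. So for $\eta$ near $\eta_0$, those on $p^\eta$ also lie on $p^{\eta_0}$, in the same order. This gives (1).

Suppose that a block $G$ occurs along a sequence $\eta\to\eta_0$. Along this sequence the distance between its endpoints is $|(\omega+\eta)(G)|$. In the limit, the length of $G$ equals the modulus of its period, so its letters have the same direction. There are only finitely many possible blocks, and (2) follows.
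\end{proof}

In particular, each saddle connection persists under small deformations. The uniform convergence also shows that the angles between two geodesics with a common endpoint vary continuously. Modulo $2\pi$, these angles are determined by the periods of the two saddle connections which meet there. Therefore rigid corners remain straight, and corners which are not straight remain corners.

\begin{lemma}\label{lem:length}
Each $L_p$ is convex and differentiable on the ball $\|\eta\|<1/2$. If $p^{\eta_0}=s_1\cdots s_n$, and $s_j$ has unit direction $u_j\in\mathbb C$ in $X_{\eta_0}$, then the derivative at $\eta_0$ is $DL_p(\xi)=\sum_j\re(\overline{u_j}\,\xi(s_j))$. Moreover,
\begin{equation}\label{eq:quadratic}
0\le L_p(\eta_0+\xi)-L_p(\eta_0)-DL_p(\xi)\le3\|\xi\|^2\ell(p)
\end{equation}
whenever $\eta_0+\xi$ lies in the ball. On $\|\eta\|<1/6$, the norm and the Lipschitz constant of $DL_p$ are at most $C\ell(p)$, where $C$ is an absolute constant.
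\end{lemma}

\begin{proof}
Consider the affine function
\[
\Lambda(\eta)=\sum_j\re\bigl(\overline{u_j}\,(\omega+\eta)(s_j)\bigr),
\]
which equals $L_p$ at $\eta_0$. For $\eta$ near $\eta_0$, Lemma \ref{lem:blocks} gives
\[
L_p(\eta)=\sum_G|(\omega+\eta)(G)|\ge\Lambda(\eta),
\]
because $u_j$ is constant on each block $G$. A continuous function with a local supporting affine function at every point is convex. Thus $L_p$ is convex, and $L_p\ge\Lambda$ on the whole ball.

For the upper bound, parametrize $p^{\eta_0}$ by arc length and measure this curve in $X_{\eta_0+\xi}$. Along $s_j$ its speed is $|u_j+w|$, where $w$ is the value of $\xi$ on the tangent vector and $|w|\le2\|\xi\|$. Integrating
\[
|u_j+w|\le1+\re(\overline{u_j}w)+\tfrac12|w|^2
\]
gives $L_p(\eta_0+\xi)\le\Lambda(\eta_0+\xi)+2\|\xi\|^2L_p(\eta_0)$. This proves differentiability, the formula for $DL_p$ and (\ref{eq:quadratic}). It is also clear that $|DL_p(\xi)|\le2\|\xi\|L_p(\eta_0)$.

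Finally, take $\eta,\eta'$ in the smaller ball and any $\xi$ with $\|\xi\|=\|\eta-\eta'\|$. Apply (\ref{eq:quadratic}) to the pairs of points $(\eta,\eta')$, $(\eta,\eta'+\xi)$ and $(\eta',\eta'+\xi)$. It follows that the derivatives at $\eta$ and $\eta'$, evaluated on $\xi$, differ by $O(\|\xi\|^2\ell(p))$.
\end{proof}

It is essential that the next estimate does not depend on the lengths of the paths.

\begin{lemma}\label{lem:angle}
Let $\|\eta\|<1/2$. Suppose that $p$ ends where $p'$ begins, and that both angles between them exceed $\pi+4\|\eta\|$. Then the last letter of $p^\eta$ and the first letter of $(p')^\eta$ form a corner in $X_\eta$.
\end{lemma}

\begin{proof}
Follow the geodesics through the surfaces $X_{t\eta}$, $0\le t\le1$, and fix $t_0$. For $t$ near $t_0$, the first letter of $(p')^{t\eta}$ is homotopic to an initial block $G$ of $(p')^{t_0\eta}$. At time $t_0$ the period of $G$ points in the initial direction, and its modulus is the length $l$ of $G$. At time $t$ it has changed by $(t-t_0)\eta(G)$, and $|\eta(G)|\le2\|\eta\|l$.

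Hence the argument of the initial direction has all its Dini derivatives bounded by $2\|\eta\|$. The same applies to the final direction of $p^{t\eta}$. The two angles are continuous in $t$, so each changes by at most $4\|\eta\|$ in total.
\end{proof}

\subsection{Infinite matrices}

Choose edges $a,b$ such that $(a,b)$ is a corner with both angles greater than $\pi+\delta$, for some $\delta>0$. Put $x=t(a)=i(b)$.

\begin{definition}
Let $\mathcal Q^*$ be the set of paths with first letter $b$ and last letter $a$. Let $\mathcal Q\subset\mathcal Q^*$ consist of those in which the corner $(a,b)$ does not occur.
\end{definition}

The elements of $\mathcal Q^*$ are loops at $x$. Cutting at each occurrence of $(a,b)$ writes such a loop uniquely as $q_1\cdots q_m$ with $q_j\in\mathcal Q$. Conversely, every such product belongs to $\mathcal Q^*$.

\begin{lemma}\label{lem:gap}
There exists $0<z_0<h$ such that $\sum_{q\in\mathcal Q}e^{-z_0\ell(q)}<\infty$.
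\end{lemma}

\begin{proof}
As in \cite{cp1,cp2}, let $M_z(s,s')=e^{-z\ell(s')}$ if $(s,s')$ is a corner, and $M_z(s,s')=0$ otherwise. By Lemma \ref{lem:basic} there is a finite set $\mathcal S_0\subset\mathcal S$, containing $a$ and $b$, with $\sum_{s\notin\mathcal S_0}e^{-h\ell(s)/2}<1$. Separate the indices in $\mathcal S_0$ from the others and, for real $z\ge h/2$, write
\[
M_z=\begin{pmatrix}A_z&U_z\\V_z&B_z\end{pmatrix},\qquad
W_z=A_z+\sum_{n=0}^\infty U_zB_z^nV_z .
\]
The series converges uniformly, since $B_z$ has norm less than one on $\ell^\infty$. The entry $W_z(s,s')$ is the total weight of the paths from $s$ to $s'$ whose intermediate letters lie outside $\mathcal S_0$, with the first letter carrying no weight. So $W_z$ is a finite non-negative matrix which is continuous in $z$. By Lemma \ref{lem:basic} it is irreducible.

Let $\rho$ denote the spectral radius. For $z>h$ the sum over all paths converges, so $\sum_nW_z^n$ converges and $\rho(W_z)<1$. Hence $\rho(W_h)\le1$.

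Now obtain $W_z'$ from $W_z$ by subtracting $e^{-z\ell(b)}$ from the entry $(a,b)$. This removes exactly the transition from $a$ directly to $b$. We have $0\le W_h'\le W_h$ and $W_h'\ne W_h$, so the Perron--Frobenius theorem gives $\rho(W_h')<\rho(W_h)\le1$. By continuity, $\rho(W'_{z_0})<1$ for some $z_0\in(h/2,h)$. Then
\[
\sum_{q\in\mathcal Q}e^{-z_0\ell(q)}=e^{-z_0\ell(b)}\sum_{n=0}^\infty (W'_{z_0})^n(b,a)<\infty.\qedhere
\]
\end{proof}

\subsection{A local equation for the entropy}

Fix $z_1\in(z_0,h)$ and a compact interval $Z\subset(z_1,\infty)$ with $h$ in its interior. Choose $0<\epsilon<\min(1/6,\delta/4)$ so small that $(1-\epsilon)\min Z\ge z_1$, and that $h(\eta)$ lies in the interior of $Z$ whenever $\|\eta\|<\epsilon$. For $z\in Z$ and $\|\eta\|<\epsilon$ we then have
\begin{equation}\label{eq:dominate}
e^{-zL_q(\eta)}\le e^{-z_1\ell(q)},\qquad\text{and}\qquad
\sum_{q\in\mathcal Q}\ell(q)^ke^{-z_1\ell(q)}<\infty\quad\text{for all }k\ge0 .
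\end{equation}
We can therefore define
\[
\Phi(z,\eta)=\sum_{q\in\mathcal Q}e^{-zL_q(\eta)} .
\]
Note that the index set $\mathcal Q$ does not depend on $\eta$.

\begin{prop}\label{prop:equation}
For $\|\eta\|<\epsilon$, the entropy $h(\eta)$ is the unique $z\in Z$ with $\Phi(z,\eta)=1$.
\end{prop}

\begin{proof}
Let $q_1,\ldots,q_m\in\mathcal Q$. By Lemma \ref{lem:angle}, the concatenation $q_1^\eta\cdots q_m^\eta$ is a geodesic in $X_\eta$. Thus $L_{q_1\cdots q_m}(\eta)=\sum_jL_{q_j}(\eta)$, and
\begin{equation}\label{eq:geometric}
\sum_{p\in\mathcal Q^*}e^{-zL_p(\eta)}=\sum_{m=1}^\infty\Phi(z,\eta)^m .
\end{equation}

We claim that the left side has abscissa of convergence $h(\eta)$. It is a subseries of the sum over all of $\pi_1(X,x)$. Conversely, any path $p$ which is a loop at $x$ can be preceded by an edge and followed by an edge. There are finitely many edges, so Lemma \ref{lem:basic} gives a finite set of loops from which we can always choose $p',p''$ with $p'pp''\in\mathcal Q^*$. The resulting map into $\mathcal Q^*$ is boundedly many to one. By the triangle inequality it changes lengths in $X_\eta$ by a bounded amount. This proves the claim.

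It follows from (\ref{eq:geometric}) that $\Phi(z,\eta)<1$ for $z>h(\eta)$, and that $\Phi(z,\eta)\ge1$ for $z<h(\eta)$. Since $\Phi$ is continuous and strictly decreasing in $z\in Z$, the result follows.
\end{proof}

We can now finish the proof of Theorem A. By Lemma \ref{lem:length}, the first derivatives of $e^{-zL_q(\eta)}$ with respect to $(z,\eta)$, and their Lipschitz constants, are $O((1+\ell(q)^2)e^{-z_1\ell(q)})$. These bounds are summable by (\ref{eq:dominate}), so $\Phi$ is $C^{1,1}$. Also, $\partial_z\Phi$ lies between two negative constants. By the implicit function theorem, $h(\eta)$ is $C^1$ with derivative $-D_\eta\Phi/\partial_z\Phi$ evaluated at $(h(\eta),\eta)$, and this expression is Lipschitz in $\eta$. As $X$ was arbitrary, Theorem A is proved. \qed

\begin{rem}
Let $\ell_s(q)$ be $\ell(s)$ times the number of occurrences of $s$ in $q$. The derivative at $X$ is
\begin{equation}\label{eq:derivative}
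Dh(\xi)=-h\sum_{s\in\mathcal S}v(s)\re\frac{\xi(s)}{\omega(s)},\qquad
v(s)=\frac{\sum_{q\in\mathcal Q}\ell_s(q)e^{-h\ell(q)}}{\sum_{q\in\mathcal Q}\ell(q)e^{-h\ell(q)}} .
\end{equation}
Here $v$ is a probability vector on $\mathcal S$; compare the frequencies of saddle connections in \cite[Theorem C]{cp2}.
\end{rem}

\section{An analytic model for the entropy}

We next compare $h(\eta)$ with the value that it would take if saddle connections were never created or destroyed.

\begin{definition}
For a path $q=s_1\cdots s_n$ in $X$, let
\[
\widehat L_q(\eta)=\sum_{j=1}^n|\omega(s_j)+\eta(s_j)|,\qquad\text{and put}\qquad
\widehat\Phi(z,\eta)=\sum_{q\in\mathcal Q}e^{-z\widehat L_q(\eta)} .
\]
\end{definition}

For $s\in\mathcal S$ write $\eta(s)/\omega(s)=u+iw$. Then $u$ and $w$ are real linear forms in $\eta$ of norm at most one, and
\[
|\omega(s)+\eta(s)|=\ell(s)\sqrt{(1+u)^2+w^2}.
\]
The right side extends holomorphically to a neighbourhood of $0$ in the complexified parameter space. This neighbourhood is independent of $s$, and on it the extension is $\ell(s)(1+O(\|\eta\|))$. By Lemma \ref{lem:gap}, the series $\widehat\Phi$ converges uniformly on a complex neighbourhood of $(h,0)$. Since $\widehat\Phi(z,0)=\Phi(z,0)$, the implicit function theorem gives a real analytic function $\widehat h$ with
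\[
\widehat h(0)=h,\qquad\widehat\Phi(\widehat h(\eta),\eta)=1 .
\]

\begin{lemma}\label{lem:compare}
There is $C>0$ such that, for small $\eta$,
\[
h(\eta)-\widehat h(\eta)=\sum_{q\in\mathcal Q}c_q(\eta)\bigl(\widehat L_q(\eta)-L_q(\eta)\bigr),
\]
where
\[
C^{-1}e^{-C\ell(q)}\le c_q(\eta)\le Ce^{-z_1\ell(q)}\qquad\text{and}\qquad
|\widehat L_q(\eta)-L_q(\eta)|\le3\|\eta\|^2\ell(q).
\]
\end{lemma}

\begin{proof}
The formula for $|\omega(s)+\eta(s)|$ shows that $\widehat L_q(\eta)$ exceeds $\ell(q)+DL_q(\eta)$ by an amount between $0$ and $\frac12\|\eta\|^2\ell(q)$, where the derivative is taken at $0$. Together with (\ref{eq:quadratic}), this gives the last estimate. Next, abbreviating $\widehat h(\eta)$ to $\widehat h$,
\[
\Phi(\widehat h,\eta)-\Phi(h(\eta),\eta)=\Phi(\widehat h,\eta)-\widehat\Phi(\widehat h,\eta)
=\sum_{q\in\mathcal Q}\Bigl(e^{-\widehat hL_q(\eta)}-e^{-\widehat h\widehat L_q(\eta)}\Bigr).
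\]
Apply the mean value theorem to the left side and to each term on the right. The bounds on $c_q$ follow because $-\partial_z\Phi$ lies between positive constants, and both $L_q(\eta)$ and $\widehat L_q(\eta)$ lie between $(1-\epsilon)\ell(q)$ and $(1+\epsilon)\ell(q)$.
\end{proof}

\begin{rem}\label{rem:orbit}
If $\omega+\eta=A\omega$ with $A\in GL^+(2,\mathbb R)$, then geodesics of $X$ are geodesics of $X_\eta$, so $L_q(\eta)=\widehat L_q(\eta)$ for all $q$. Hence $A\mapsto h(AX)$ is real analytic for every translation surface $X$.
\end{rem}

\section{Proofs of Theorems B and C}

\subsection{One-sided surfaces}

Contributions of different straight corners to the jump in the second derivative can have opposite signs. We avoid cancellation by working with surfaces on which all the signs agree.

\begin{definition}
We call $X$ \emph{one-sided} if it has a straight corner which is not rigid, and there is $\xi\in H^1(X,\Sigma;\mathbb C)$ with the following property. At every straight corner which is not rigid, the angle that equals $\pi$ in $X$ has a positive derivative along $t\mapsto X_{t\xi}$ at $t=0$.
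\end{definition}

\begin{prop}\label{prop:jump}
If $X$ is one-sided, then $t\mapsto h(t\xi)$ has no Taylor expansion to second order at $t=0$.
\end{prop}

\begin{proof}
Fix $q\in\mathcal Q$. For small $|t|$, depending on $q$, its letters persist in $X_{t\xi}$. They form a curve homotopic to $q$ of length $\widehat L_q(t\xi)$, so $\widehat L_q(t\xi)\ge L_q(t\xi)$. For small $t>0$ all the angles of this curve are at least $\pi$, so equality holds. Lemma \ref{lem:compare}, (\ref{eq:dominate}) and dominated convergence now give
\[
\lim_{t\to0^+}\frac{h(t\xi)-\widehat h(t\xi)}{t^2}=0 .
\]

Choose a straight corner which is not rigid. By Lemma \ref{lem:basic} it occurs in an element of $\mathcal Q^*$. It is different from $(a,b)$, so it occurs in some $q_0\in\mathcal Q$. For small $t<0$ its angle is $\pi-\theta$ with $\theta\ge c|t|$, for some $c>0$. Cutting across this angle at a small fixed distance $r$ from the cone point shortens the curve by $2r(1-\cos(\theta/2))$. Thus $\widehat L_{q_0}(t\xi)-L_{q_0}(t\xi)\ge c't^2$ with $c'>0$.

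Every other term in Lemma \ref{lem:compare} is eventually non-negative. After division by $t^2$, the terms are dominated by a convergent series. By Fatou's lemma,
\[
\liminf_{t\to0^-}\frac{h(t\xi)-\widehat h(t\xi)}{t^2}>0 .
\]
Since $\widehat h$ is analytic, the two displayed limits exclude an expansion to second order.
\end{proof}

\subsection{Proof of Theorem B}

We use the following published results.
\begin{enumerate}
\item[(a)] Every connected component of a stratum contains a surface which consists of a single horizontal cylinder \cite{kz}.
\item[(b)] Every $GL^+(2,\mathbb R)$-orbit closure is a properly immersed suborbifold, given locally by homogeneous real linear equations in the periods \cite{emm}. The coefficients of these equations can be taken to be algebraic \cite{wright}.
\end{enumerate}

An orientation preserving linear map preserves straight corners, and it preserves the sign of the derivative of their angles if it is also applied to $\xi$. So the set of one-sided surfaces is $GL^+(2,\mathbb R)$-invariant. By Proposition \ref{prop:jump}, Theorem B is a consequence of the next result.

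\begin{prop}
Every connected component of a stratum contains a one-sided surface whose $GL^+(2,\mathbb R)$-orbit is dense in that component.
\end{prop}

\begin{proof}
Let $Y$ be a surface given by (a). Orient its horizontal saddle connections to the right, and list them as $s_1,\ldots,s_m$ in their cyclic order along the top of the cylinder. Each also appears once along the bottom. Together with a saddle connection $s_0$ which crosses the cylinder once, they give a basis of $H_1(Y,\Sigma;\mathbb Z)$. In particular $m=2g+|\Sigma|-2\ge3$. Extend them to a triangulation.

Let $X$ be a small deformation of $Y$ in which $s_j$ has period $x_j+iy_j$. We choose it so that $y_1=y_2=0$, and so that
\[
x_0,\ldots,x_m,\ y_0,y_3,\ldots,y_m
\]
are algebraically independent over $\mathbb Q$. The $x_j$ satisfy no non-trivial linear relation with algebraic coefficients. By (b), the orbit closure of $X$ is therefore open as well as closed, and so it is the whole component.

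Write $x(\alpha)+iy(\alpha)$ for the period in $X$ of an integral class $\alpha$. To show that $X$ is one-sided we first find its straight corners.

\medskip
\noindent{\it Claim 1.} Every straight corner of $X$ which is not horizontal is rigid.

\medskip
\noindent{\it Proof of Claim 1.} The classes $\alpha,\beta$ of the two letters satisfy $x(\alpha)y(\beta)=x(\beta)y(\alpha)$, with $y(\alpha)$ and $y(\beta)$ non-zero. By algebraic independence this is an identity of polynomials. Thus $x(\alpha)$ and $x(\beta)$ are proportional as linear forms in $x_0,\ldots,x_m$, which means that $\alpha$ and $\beta$ are proportional.

\medskip
\noindent{\it Claim 2.} Up to orientation, the only horizontal saddle connections of $X$ are $s_1$ and $s_2$.

\medskip
\noindent{\it Proof of Claim 2.} Suppose that $\sigma$ is another one. Since $y([\sigma])=0$, its class is a combination of $[s_1]$ and $[s_2]$.

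Let $P$ be an interior point of $s_j$, with $j\ge3$. In $Y$ there is a closed straight curve $c_P$ through $P$ which crosses the cylinder once, upwards, and whose slope is bounded away from zero independently of $P$. As $X$ is close to $Y$, this curve still moves strictly upwards in $X$. All its intersections with $\sigma$ therefore have the same sign. But $c_P$ avoids $\Sigma$, $s_1$ and $s_2$, so its intersection number with $[\sigma]$ is zero. Hence $P\notin\sigma$.

The horizontal segment $\sigma$ cannot meet the interior of $s_1$ or $s_2$ either. So the interior of $\sigma$ lies in the open cylinder, viewed as a subset of the underlying surface. Its endpoints lie on the same boundary component, since $[\sigma]$ does not involve $[s_0]$. Thus $\sigma$ is homotopic to a word which runs along this boundary component in one direction. By comparing classes, we see that the word contains only $s_1$ and $s_2$. It is then horizontal in $X$, and so is a geodesic. By uniqueness it coincides with $\sigma$, which is a contradiction.

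\medskip
By the two claims, and up to reversing orientation, the only candidates for straight corners which are not rigid are $(s_1,s_2)$ and $(s_2,s_1)$. Angles between $s_1$ and $s_2$ are multiples of $\pi$ in both $X$ and $Y$, so they are the same in these two surfaces. An angle equals $\pi$ exactly when the two letters are consecutive on the top or the bottom of the cylinder.

The pair $(s_1,s_2)$ is consecutive on the top, which gives an angle $\pi$ below it. It is not also consecutive on the bottom, since the cone angle would then be $2\pi$. The pair $(s_2,s_1)$ is not consecutive on the top, since $m\ge3$. It may be consecutive on the bottom, in which case it has an angle $\pi$ above it.

Define $\xi$ by $\xi(s_2)=i$ and $\xi(s_j)=0$ for $j\ne2$. In $X_{t\xi}$ the segment $s_1$ is horizontal and $s_2$ has argument $\arctan(t/x_2)$. The angle below $(s_1,s_2)$ becomes $\pi+\arctan(t/x_2)$. So does the angle above $(s_2,s_1)$, if that corner is straight. Hence $X$ is one-sided.
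\end{proof}

\subsection{Proof of Theorem C}

Give $H_1(X,\Sigma;\mathbb R)$ the norm $|\alpha|=\sup_{\|\xi\|\le1}|\xi(\alpha)|$. Write $u\wedge w=\im(\overline uw)$, and put $N=4d+2$.

\begin{lemma}
For almost every $X$ there is $c>0$ such that
\begin{equation}\label{eq:diophantine}
|\omega(\alpha)\wedge\omega(\beta)|\ge c\,(|\alpha|+|\beta|)^{-N}
\end{equation}
for all linearly independent $\alpha,\beta\in H_1(X,\Sigma;\mathbb Z)$.
\end{lemma}

\begin{proof}
The statement does not depend on the choice of norm. We work in a bounded set of integral period coordinates $x+iy\in\mathbb C^d$. We can write $\omega(\alpha)\wedge\omega(\beta)=\sum_jx_j\lambda_j(y)$, where the $\lambda_j$ are linear forms with integer coefficients and some $\lambda_k$ is non-zero.

The set where $|\lambda_k(y)|<\sqrt r$ has measure $O(\sqrt r)$. Outside it, the inequality $|\omega(\alpha)\wedge\omega(\beta)|<r$ confines $x_k$ to an interval of length at most $2\sqrt r$ once the other coordinates are fixed. So this inequality holds on a set of measure $O(\sqrt r)$, uniformly in $\alpha$ and $\beta$. The sum of $(|\alpha|+|\beta|)^{-N/2}$ over $\mathbb Z^{2d}\setminus\{0\}$ converges. The Borel--Cantelli lemma completes the proof, after we discard the null set where one of the products vanishes.
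\end{proof}

Let $X$ satisfy (\ref{eq:diophantine}). For small $\eta\ne0$ put $R=c_1\|\eta\|^{-1/(N+2)}$, where $c_1>0$ is chosen so that $27\|\eta\|R^2<c(6R)^{-N}$. We claim that
\[
L_q(\eta)=\widehat L_q(\eta)\qquad\text{whenever }\ell(q)\le R .
\]

Indeed, for $0\le t\le1$ every letter of $q^{t\eta}$ has length at most $3R/2$ in $X_{t\eta}$, so its class has norm at most $3R$. For two such classes, replacing $\omega$ by $\omega+t\eta$ changes the product in (\ref{eq:diophantine}) by at most $3\|\eta\||\alpha||\beta|\le27\|\eta\|R^2$. If the classes are independent, then their periods in $X_{t\eta}$ are therefore not parallel. Hence every straight corner of $q^{t\eta}$ is rigid.

By the observations after Lemma \ref{lem:blocks}, the letters and corners of $q^{t\eta}$ then persist for nearby $t$. So the sequence of cone points on its lift to the universal cover is locally constant in $t$, and thus constant. This proves the claim.

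Lemmas \ref{lem:compare} and \ref{lem:gap} now give
\[
|h(\eta)-\widehat h(\eta)|\le C\sum_{q\in\mathcal Q,\ \ell(q)>R}\ell(q)e^{-z_1\ell(q)}\le C'e^{-(z_1-z_0)R/2}.
\]
Since $N+2=4d+4$, this implies Theorem C. \qed

\section{A pressure metric}

Pressure metrics have been constructed for Anosov representations \cite{bcls} and for metric graphs \cite{ps}, among other settings. They are obtained by differentiating a renormalized intersection number twice. For translation surfaces this number has the entropy as a factor, so Theorem B appears to be an obstruction. We show that the required expansion exists nonetheless.

\subsection{Intersection numbers}

Let $X$ and $X'$ be translation structures in a common period chart. For $\gamma\in\pi_1(X,x)$, let $\ell_X(\gamma)$ and $\ell_{X'}(\gamma)$ be the lengths of the corresponding geodesic loops. We follow the approach of Burger \cite{burger}.

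\begin{definition}
Let $\theta(\tau)$ be the abscissa of convergence, in $z$, of
\[
\sum_{\gamma\in\pi_1(X,x)}e^{-\tau\ell_{X'}(\gamma)-z\ell_X(\gamma)} .
\]
The \emph{renormalized intersection} of $X$ with $X'$ is
\[
J(X,X')=-\theta'(0)\,\frac{h(X')}{h(X)} .
\]
\end{definition}

For nearby surfaces, the existence of $\theta'(0)$ is part of the proof below. The function $\theta$ is Lipschitz, because the two lengths are comparable, and it does not depend on the base point. The number $J$ is unchanged if either one-form is multiplied by a non-zero complex number.

\begin{thmD}[Pressure metric]
For each $X\in\mathcal H$ there is a non-negative quadratic form $G_X$ on $H^1(X,\Sigma;\mathbb C)$ such that
\[
J(X,X_\xi)=1+\tfrac12G_X(\xi)+O(\|\xi\|^3).
\]
Its coefficients are locally Lipschitz in $X$, and its kernel is $\mathbb C\omega$. Hence $G$ defines a locally Lipschitz Riemannian metric on the orbifold $\mathcal H/\mathbb C^*$.
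\end{thmD}

\subsection{The expansion}

Take $\eta$ and $\eta+\xi$ in the ball of radius $\epsilon$ from \S3.3, and consider the pair $X_\eta$, $X_{\eta+\xi}$. Both length functions are additive on products of elements of $\mathcal Q$. The proof of Proposition \ref{prop:equation} therefore shows that, for small $|\tau|$,
\[
\sum_{q\in\mathcal Q}e^{-\tau L_q(\eta+\xi)-\theta(\tau)L_q(\eta)}=1 .
\]
Put $f_q(\eta)=h(\eta)L_q(\eta)$, $P_q=e^{-f_q(\eta)}$ and $\Delta_q=f_q(\eta+\xi)-f_q(\eta)$. By the implicit function theorem $\theta'(0)$ exists, and
\[
J(X_\eta,X_{\eta+\xi})-1=\frac{\sum_qP_q\Delta_q}{\sum_qP_qf_q(\eta)} .
\]

Proposition \ref{prop:equation} gives $\sum_qP_q=\sum_qP_qe^{-\Delta_q}=1$. As in the usual expansion of relative entropy, we deduce that
\[
\sum_qP_q\Delta_q=\sum_qP_q\bigl(e^{-\Delta_q}-1+\Delta_q\bigr).
\]
The right side is quadratic in $\Delta_q$ to leading order, so only first derivatives of $f_q$ are needed. By Theorem A and Lemma \ref{lem:length},
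\[
\Delta_q=Df_q(\xi)+O(\|\xi\|^2\ell(q)),\qquad Df_q(\xi)=O(\|\xi\|\ell(q)).
\]
Moreover, $P_q$ and $P_qe^{-\Delta_q}$ are both at most $e^{-z_1\ell(q)}$. By Taylor's theorem and (\ref{eq:dominate}), the expansion in Theorem D holds with
\[
G_{X_\eta}(\xi)=\frac{\sum_qP_q\,(Df_q(\xi))^2}{\sum_qP_qf_q(\eta)} .
\]
The same bounds, together with the Lipschitz constant $O(\ell(q))$ of $Df_q$, show that the coefficients are Lipschitz in $\eta$. Since $G$ is determined by $J$, it is independent of the chart and of the corner $(a,b)$, and it is invariant under $\mathbb C^*$.

\subsection{Non-degeneracy}

It remains to find the kernel, and we may take $\eta=0$. The functions $f_q$ are unchanged by scaling and rotating $\omega$, so the kernel contains $\mathbb C\omega$.

Conversely, suppose that $Df_q(\xi)=0$ for every $q\in\mathcal Q$. Since $Dh(\omega)=-h$, we can add a real multiple of $\omega$ to $\xi$ and assume that $Dh(\xi)=0$. By Lemma \ref{lem:length}, the function
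\[
\psi(s)=\ell(s)\re\frac{\xi(s)}{\omega(s)}
\]
then sums to zero along each element of $\mathcal Q$, and so along each element of $\mathcal Q^*$.

We use the familiar coboundary argument. Let $\Psi(s)$ be the sum of $\psi$ along a path with first letter $b$ and last letter $s$. This does not depend on the path, since all such paths have a common continuation ending in $a$. Hence
\[
\psi(s')=\Psi(s')-\Psi(s)\qquad\text{for every corner }(s,s').
\]

Consider two consecutive edges which end at the same cone point. Their arcs of permitted continuations overlap in an arc of length greater than $\pi$, so they can be followed by a common edge. Thus $\Psi$ has the same value on both. It follows that on edges $\Psi(s)=\phi(t(s))$, for some function $\phi$ on $\Sigma$. Every edge can be preceded by an edge, and therefore
\[
\psi(s)=\phi(t(s))-\phi(i(s))\qquad\text{for every edge }s .
\]
Reversing $s$ preserves the left side and changes the sign of the right side. So $\psi$ vanishes on all edges.

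On each triangle $\xi$ is a real linear map whose symmetric part, viewed as a quadratic form, vanishes in three distinct directions. This symmetric part is then zero, and $\xi=ic\,\omega$ on the triangle for some real $c$. Adjacent triangles have the same $c$, because they share an edge. Hence $\xi\in\mathbb C\omega$, which completes the proof of Theorem D. \qed

\section{Final comments and questions}

\begin{enumerate}
\item The exceptional set in Theorem B lies in a countable union of real hypersurfaces, namely those given by $\omega(\alpha)\wedge\omega(\beta)=0$ for independent integral classes $\alpha,\beta$. Away from them every straight corner is rigid, so each $L_q$ equals $\widehat L_q$ near $0$. Lemma \ref{lem:compare} and dominated convergence then give $h(\eta)=\widehat h(\eta)+o(\|\eta\|^2)$.

\item By Remark \ref{rem:orbit} the entropy is analytic on closed $GL^+(2,\mathbb R)$-orbits, and by Theorem B it is not $C^2$ on any component of a stratum. On which intermediate orbit closures is it $C^2$? The difficulty is that straight corners of both signs may be forced to occur together.

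\item We have not studied what happens when cone points collide. What is the regularity of $h$ across strata, and what is the completion of $\mathcal H/\mathbb C^*$ in the metric of Theorem D?
\end{enumerate}

\end{document}
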